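\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\tx}{\tilde x}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dt}{\frac{d}{dt}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ord}{\operatorname{ord}}
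\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Stability of boundary layers: a short proof]
{A short proof of long-time stability for multi-dimensional
noncharacteristic viscous boundary layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Nguyen and Zumbrun that uniform
Evans stability implies nonlinear stability for noncharacteristic
boundary layers of hyperbolic--parabolic systems in dimensions $d\ge2$.
The Evans condition is used once, to bound the resolvent between
exponential weights. Decay then follows from energy estimates and
duality, without resolvent kernels, Kreiss symmetrizers, or analysis of
glancing modes. The hypotheses on characteristic multiplicities drop
out, and the $L^2$ rate improves from $t^{-(d-1)/4}$ to $t^{-d/4}$. Two
conditions on the data in the original statement must be corrected, as
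we show by examples. For the top-order Sobolev bound we also assume more
smoothness of the boundary data and coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bar U(x_1)$, with $\bar U(+\infty)=U_+$, be a stationary solution of
the viscous conservation laws
\begin{equation}\label{sys}
\tilde U_t+\sum_j\mathsf F^j(\tilde U)_{x_j}
=\sum_{j,k}\big(\mathsf B^{jk}(\tilde U)\tilde U_{x_k}\big)_{x_j},
\qquad \tilde U\in\RR^n,
\end{equation}
on $\RR^d_+=\{x=(x_1,\tx):x_1>0\}$, $d\ge2$. Nguyen and Zumbrun \cite{NZ}
reduced the asymptotic stability of such a boundary layer, under
perturbation of both initial and boundary data, to a condition on an
Evans function. Our aim is to carry out this reduction by elementary
means.

\subsection{Equations and assumptions}
We suppose that a change of variables
$\tilde W=\tilde W(\tilde U)=(\tilde u,\tilde v)\in\RR^{n-r}\times\RR^r$
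brings \eqref{sys} to the form
\begin{equation}\label{sym}
\tilde A^0\tilde W_t+\sum_j\tilde A^j\tilde W_{x_j}
=\sum_{j,k}(\tilde B^{jk}\tilde W_{x_k})_{x_j}
+\begin{pmatrix}0\\ \tilde g(\nabla\tilde W,\nabla\tilde W)\end{pmatrix},
\end{equation}
where the matrices and the bilinear map $\tilde g$ depend on $\tilde W$.
Write $\bar W$ and $W_+$ for the layer and its endstate. Near the range
of $\bar W$ we assume the following.

\smallskip
(A1) $\tilde A^0$ is symmetric, block diagonal and positive definite. The
blocks $\tilde A^j_{11}$ and the matrices $\tilde A^j(W_+)$ are
symmetric.\footnote{In \cite{NZ} the symmetry of $\tilde A^j_{11}$ is
listed only for $j=1$, but it is used for all $j$ in Section 4.1.6 there.}

\smallskip
(A2) For $\omega\in\RR^d\setminus\{0\}$, the matrix
$\mathsf A(\omega):=\sum_j\omega_j(\tilde A^0)^{-1}\tilde A^j(W_+)$ has no
eigenvector of the form $(u,0)$.

\smallskip
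(A3) $\tilde B^{jk}=\diag(0,\tilde b^{jk})$, and the symmetric part of
$\sum\omega_j\omega_k\tilde b^{jk}$ is at least $c|\omega|^2$.

\smallskip
(H0) The coefficients and the change of variables are $C^{s+1}$, with $s$
as in \eqref{sk} below.

\smallskip
(H1) $\tilde A^1_{11}\ge c>0$ (\emph{inflow}) or
$\tilde A^1_{11}\le-c<0$ (\emph{outflow}). We count $r=n$ as outflow.

\smallskip
(H2) $d\mathsf F^1(U_+)$, or equivalently $\tilde A^1(W_+)$, is invertible.

\smallskip
(B) The perturbation $X:=\tilde W-\bar W$ satisfies $\Gamma X=h(\tx,t)$.
Here $\Gamma(u,v)$ is the trace at $x_1=0$ of $(u,v)$ for inflow, and of
$v$ for outflow.

\smallskip
We first recall why the layer converges exponentially.

\begin{lemma}[cf.\ \cite{GMWZ3}]\label{profile}
There is $\theta>0$ such that, with $\sigma:=e^{-\theta x_1}$, the function
$\bar W-W_+$ and its derivatives up to order $s+1$ are $O(\sigma^2)$.
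\end{lemma}

\begin{proof}
Integrating the stationary form of \eqref{sys} shows that $p=\bar v'$ has
a limit, which must be $0$. Eliminating $\bar u'$ by (H1) gives
$p'=(b^{-1}A+o(1))p$. Here $b=\tilde b^{11}(W_+)$, and $A$ is the Schur
complement of $\tilde A^1_{11}$ in $\tilde A^1(W_+)$, which is symmetric
and invertible. If $Az=i\tau bz$ with $\tau$ real, pairing with $z$ gives
$\tau z=0$, whence $z=0$. So $b^{-1}A$ is hyperbolic and $p$ decays
exponentially. Now differentiate the equation.
\end{proof}

\subsection{The Evans condition and strong spectral stability}
The linearization of \eqref{sym} about $\bar W$ acts on $W=(u,v)$ by
\begin{equation}\label{lin}
\cP W:=A^0(\partial_t-L)W
=A^0W_t+\sum_jA^jW_{x_j}+ZW-\sum_{j,k}(B^{jk}W_{x_k})_{x_j}.
\end{equation}
The matrices $A^0$, $B^{jk}$ and the first block row of $A^j$ are those of
\eqref{sym} at $\bar W(x_1)$. The differences $A^j-A^j_+$ and
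$B^{jk}-B^{jk}_+$ from the values at $W_+$, and the matrix $Z$, are
$O(\sigma^2)$ together with their derivatives.

Fourier transformation in $\tx$ turns $L$ into ordinary differential
operators $L_\xi$, $\xi\in\RR^{d-1}$. By (H1) and (A3), the equation
$\lambda W=L_\xi W$ is a first-order system $Y'=\bA(x_1,\xi,\lambda)Y$ for
$Y=(u,v,v')$. By (A1) and (A3), the limiting matrix $\bA_+(\xi,\lambda)$
has no imaginary eigenvalue when $\re\lambda>0$. Let $\mathbb E(\xi,\lambda)$
be the space of values $Y(0)$ of decaying solutions. The \emph{Evans
function} is $\det(\mathbb E,\ker\Gamma)$, computed in orthonormal bases.

\begin{definition}
The layer is \emph{strongly spectrally stable} if the modulus of the
Evans function is bounded below on bounded subsets of
$\{\xi\in\RR^{d-1},\ \re\lambda>0\}$. By Cramer's rule this means that,
uniformly on such sets,
\begin{equation}\tag{D}
\Gamma|_{\mathbb E(\xi,\lambda)}\text{ is bijective, and }
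|Y|\le C|\Gamma Y|\text{ for }Y\in\mathbb E(\xi,\lambda).
\end{equation}
\end{definition}

Condition (D) of \cite{NZ} implies ours. Under the structural hypotheses
of \cite{NZ}, it holds for all layers of small amplitude \cite{GMWZ3}.

\subsection{Main results}
We write $\|\cdot\|$ and $\|\cdot\|_l$ for the $L^2$ and $H^l$ norms, with
$H^{-1}=(H^1_0)'$. Superscripts $I$ and $II$ denote the two blocks of a
vector. Let $\mu=[d/2]$. Let $\beta=d/2$ if $d\ge3$, and fix any
$\beta\in(1,5/4]$ if $d=2$. We assume that $\|h(t)\|\to0$ as $t\to\infty$,
and that
\begin{align}
\|(h_t,\nabla h,\nabla^2h)(t)\|_{L^1\cap H^{\mu+1}}&\le E_0(1+t)^{-\beta},
\label{h1}\\
\|h(t)\|_{L^1}&\le E_0(1+t)^{-\beta}\qquad\text{if }d\le4.\label{h2}
\end{align}

\begin{theorem}[Linearized stability]\label{thm-lin}
Assume \textup{(A1)--(A3), (H0)--(H2), (D)} and \eqref{h1}--\eqref{h2}. If
$X_t=LX$, $\Gamma X=h$ and $\Gamma X(0)=h(0)$, then for $2\le p\le\infty$,
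\[
\|X(t)\|_{L^p}\le C(1+t)^{-\frac d2(1-\frac1p)}
\big(\|X(0)\|_{L^1\cap H^{\mu+1}}+E_0\big).
\]
For $p=2$ one may replace $H^{\mu+1}$ by $L^2$ on the right.
\end{theorem}

For the nonlinear problem, fix an integer $s$ with
\begin{equation}\label{sk}
s>\frac d2+\kappa,\qquad
\kappa:=2\ \text{(outflow)},\quad\kappa:=1\ \text{(inflow)}.
\end{equation}
Give $D=\partial_t^i\partial_x^\gamma$ the order $\ord D=\kappa i+|\gamma|$,
and set
\[
\tn{X}_l^2=\sum_{\ord D\le l}\|DX\|^2,\qquad
\cB_h=\|h\|_{s+1}+\sum_{i\le[s/\kappa]+1}\|\partial_t^ih\|.
\]
Time derivatives at $t=0$ are computed from the equation. In the outflow
case, therefore, $\tn{X(0)}_s$ is comparable to $\|U_0\|_s$ for small
$U_0:=\tilde U(0)-\bar U$. The data are \emph{compatible} if
$\Gamma\partial_t^iX(0)=\partial_t^ih(0)$ for $\kappa i<s$.

\begin{theorem}[Nonlinear stability]\label{thm-main}
Assume \textup{(A1)--(A3), (H0)--(H2), (B), (D)}. Let the data be
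compatible and satisfy \eqref{h1}--\eqref{h2} and
$\cB_h(t)\le E_0(1+t)^{-(d-1)/4}$. If
$\cI:=\|U_0\|_{L^1}+\tn{X(0)}_s+E_0$ is sufficiently small, then the
solution is global, and
\begin{align}
\|\tilde U(t)-\bar U\|_{L^p}&\le C\cI\,(1+t)^{-\frac d2(1-\frac1p)},
\qquad 2\le p\le\infty,\label{Lp}\\
\|\tilde U(t)-\bar U\|_{H^s}&\le C\cI\,(1+t)^{-\frac{d-1}4}.\label{Hs}
\end{align}
\end{theorem}

\begin{remark}
Theorem 1.7 of \cite{NZ} also requires distinct eigenvalues of
$d\mathsf F^1(U_+)$, constant multiplicity of the characteristics (H3), a
condition on the glancing set (H4), and $s\ge[(d-1)/2]+7$. Its $L^p$ bound
is larger than \eqref{Lp} by the factor $(1+t)^{1/(2p)}$. The $L^2$ rate
$t^{-d/4}$ was conjectured in Remark 1.9 of that paper.
\end{remark}

\begin{remark}\label{compare}
Apart from compatibility, which is implicit in \cite{NZ}, we ask more than
is printed there in three places.

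(a) We add \eqref{h2}. Without a condition on $\|h\|_{L^1}$ the printed
$L^\infty$ bound is false for $d=2,3,4$ (Example \ref{ex1}).

(b) For inflow we measure the initial data by $\tn{X(0)}_s$. With
$\|U_0\|_s$ in its place the printed $H^s$ bound is false, even for $h=0$
(Example \ref{ex2}).

(c) At a given $s$, the coefficients and $h$ have $s+1$ derivatives rather
than $s$. For inflow we also take as many time derivatives of $h^{II}$ as
of $h^I$. We do not claim that this is necessary. However, the energy
argument of \cite{NZ} bounds $X^{II}$ in $L^2_{\rm loc}(H^{s+1})$, so by the
trace theorem it too needs more than $h\in H^s$.

Since we allow smaller $s$, items (b) and (c) cost little. The hypotheses
of \cite{NZ} at index $s$, together with \eqref{h2}, imply ours at index
$[(s-1)/\kappa]$ whenever that index satisfies \eqref{sk}. Hence all the
$L^p$ bounds of \cite{NZ} follow under its own regularity assumptions, for
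outflow in every dimension and for inflow when $d=2,3$. Two printed claims
are neither proved nor disproved here. One is the outflow $H^s$ bound
without the extra derivative in (c), where we obtain $H^{s-1}$. The other
is the inflow $L^p$ bound under the printed regularity when $d\ge4$ and
$[(s-1)/2]\le d/2+1$.
\end{remark}

\subsection{Discussion and open problems}
The proof in \cite{NZ} rests on pointwise low-frequency bounds for the
resolvent kernel. These come from Zumbrun's analysis of shock layers
\cite{Z}, which requires matrix perturbation theory near the glancing set.
Nguyen \cite{N} replaced the kernel by the Kreiss symmetrizers of
\cite{GMWZ2} and an estimate of each type of mode. He obtained slower rates
without (H4) for $d\ge3$, under a genericity condition if $d=3$, and the
rates of \cite{NZ} with (H4). Both proofs estimate the resolvent from $L^1$
to $L^p$ and integrate over contours that enter the left half-plane.

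We avoid such resolvent estimates altogether. The argument has three steps.
\begin{enumerate}
\item Condition (D) bounds $\sigma(\lambda-L)^{-1}\sigma$ on $\re\lambda>0$.
The weights move every spatial eigenvalue off the imaginary axis, so
glancing modes need no attention.
\item The operator $L-k_0\sigma^2$ is dissipative for large $k_0$.
Comparison with it shows that $e^{tL}$ is bounded on $L^2$ and dissipates
a finite amount of energy.
\item Finite dissipation makes each tangential or low-frequency time
derivative gain $t^{-1/2}$. Since $A^1_+$ is invertible, this yields the
$L^2\to L^\infty$ rate of the heat kernel. Duality and the semigroup
property yield the other rates.
\end{enumerate}
The better $L^2$ rate also shortens the nonlinear argument. Quadratic terms
become integrable in time in $L^1$, so we need no estimates for
differentiated sources and can stay in the variables $W$, in which the
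boundary condition is linear.

The individual tools are known. Step (2) is Kato's method of smooth
perturbations \cite{K}. Comparison with an auxiliary dissipative problem
was used to bypass Kreiss symmetrizers by Gu\`es, M\'etivier, Williams and
Zumbrun \cite{GMWZ1}, who pointed out that their argument does not give the
$L^1\to L^2$ bounds needed for long-time stability. Step (3) adapts an
argument familiar from Datko's theorem \cite{Da} and the duality argument
of Nash \cite{Na}. The damping estimate of Section \ref{sec-damp}, which
combines a Goodman-type weight with Kawashima's compensating matrix, is a
rearrangement of those in \cite{MaZ,Z,NZ}; we prove it in full. The
exponential lifting of $h$ is taken from \cite{NZ}.

Beyond textbook analysis, the proof quotes only the algebraic lemma of
\cite{SK} and, as in \cite{NZ}, the standard short-time theory. It would be
interesting to adapt it to shock layers, where the translational eigenvalue
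obstructs step (1).

\section{Resolvent: construction and localized bounds}

Energy identities are computed for smooth functions and extend by the usual
approximation arguments.

\subsection{Basic energy inequalities}\label{sec-basic}
With a view to the nonlinear problem, we allow a perturbation of the
hyperbolic block:
\[
\cP_a=\cP+\diag\Big(a^0\partial_t+\sum_ja^j\partial_{x_j},\,0\Big),\qquad
A^0_a=A^0+\diag(a^0,0).
\]
The matrices $a^0,\dots,a^d$ are symmetric and $O(\delta)$ in
$W^{1,\infty}_{t,x}$, with $\delta$ small. Put $\chi=1-\sigma^2$, extend
$\chi W$ by zero to $\RR^d$, and define
\[
\|W\|_\flat^2=\int_{\RR^d}\frac{|\omega|^2}{1+|\omega|^2}\,
|\widehat{\chi W}(\omega)|^2\,d\omega .
\]

\begin{lemma}\label{basic}
There is a bounded quadratic form $\cK$ on $L^2$ such that, if $\cP_aW=F$
and $\Gamma W=0$, then
\begin{align}
\frac12\dt\ip{A^0_aW,W}+c\|\nabla v\|^2
&\le C\|\sigma W\|^2+C\delta\|W\|^2+\re\ip{F,W},\label{E1}\\
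\dt\cK(W)+c\|W\|_\flat^2
&\le C\big(\|\nabla v\|^2+\|\sigma W\|^2+\delta\|W\|^2+\|F\|_{-1}^2\big).
\label{E2}
\end{align}
Moreover, whenever $\Gamma W=0$,
\begin{equation}\label{E0}
-\re\ip{A^0LW,W}\ge c\|\nabla v\|^2-C\|\sigma W\|^2,
\end{equation}
and likewise for each $L_\xi$, with $\nabla=(\partial_{x_1},i\xi)$.
\end{lemma}

\begin{proof}
Take a finite partition of unity $\sum\psi_i(x_1)^2=1$ such that the
$b^{jk}$ are nearly constant on each support and the $\psi_i'$ have compact
support. Plancherel's theorem and (A3), applied to each
$\psi_iv\in H^1_0$, give
\[
\re\sum\ip{b^{jk}v_{x_k},v_{x_j}}\ge c\|\nabla v\|^2-C\|\sigma v\|^2 .
\]
Next, $A^j$ is the sum of a symmetric matrix and an $O(\sigma^2)$ matrix
with zero $11$ block. Integrating by parts, and moving derivatives onto $v$
in the second summand, we find
\[
\re\sum\ip{A^jW_{x_j},W}
=-\frac12\int_{x_1=0}A^1_{11}u\cdot\overline u
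+O\big(\|\sigma W\|(\|\sigma W\|+\|\nabla v\|)\big).
\]
The boundary term vanishes for inflow and is nonnegative for outflow. This
proves \eqref{E0}, and the same computation with the $a^j$ included proves
\eqref{E1}.

For \eqref{E2} we use \cite[Theorem 1.1]{SK}: under (A1)--(A2) there are real
skew-symmetric matrices $K(\omega)$, smooth for $\omega\ne0$ and homogeneous
of degree one, such that
\[
\re\big(K(\omega)\mathsf A(\omega)z\cdot\overline z\big)
+|\omega|^2|z^{II}|^2\ge c|\omega|^2|z|^2,\qquad z\in\mathbb C^n .
\]
Since $\chi(0)=0$, multiplication by $\chi$ maps $H^{-1}(\RR^d_+)$ into
$H^{-1}(\RR^d)$. Hence $z=\widehat{\chi W}$ solves
$z_t+i\mathsf A(\omega)z=\hat G$, where
\[
\|G\|_{H^{-1}(\RR^d)}\lesssim\|\nabla v\|+\|\sigma W\|+\delta\|W\|+\|F\|_{-1}.
\]
It follows that
$-\partial_t(iKz\cdot\overline z)+c|\omega|^2|z|^2
\le C(|\omega|^2|z^{II}|^2+|\hat G|^2)$.
Divide by $1+|\omega|^2$ and integrate.
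\end{proof}

Hypothesis (H1) gives as much damping of $u$ inside the layer as we wish.
For $M>0$ let $\varphi=\exp(\mp M\int_0^{x_1}\sigma^2)$, with the upper sign
for inflow. This weight is bounded above and below, and
\begin{equation}\label{conj}
\varphi\cP_a\varphi^{-1}W=\cP_aW+M\sigma^2\begin{pmatrix}Hu\\0\end{pmatrix}
+\sigma^2\begin{pmatrix}O_M(v)\\O_M(W,\nabla v)\end{pmatrix}.
\end{equation}
Here $H=\pm(A^1_{11}+a^1)\ge c$, and $O_M(\cdot)$ is linear in its
arguments, with bounded coefficients depending on $M$.

\subsection{Construction}\label{sec-con}
Give $L_\xi$ the domain $\{W\in H^1\times H^2:\Gamma W=0\}$ in $L^2(\RR_+)$.
Its adjoint for the inner product $\ip{A^0\cdot,\cdot}$ has the same form,
with $A^j$ replaced by $-(A^j)^T$, with $B^{jk}$ replaced by $(B^{kj})^T$,
and with inflow and outflow exchanged. Lemma \ref{basic} therefore applies
to the adjoint as well. By \eqref{E0} and the Lumer--Phillips theorem,
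$L_\xi$ generates a semigroup bounded by $Ce^{Ct}$, uniformly in $\xi$.
These semigroups define $S(t)=e^{tL}$ on $L^2(\RR^d_+)$. It commutes with
Fourier multipliers in $\tx$.

\subsection{Localized bounds}
The next proposition is the only place where (D) is used.

\begin{proposition}\label{LAP}
Every $\lambda$ with $\re\lambda>0$ lies in the resolvent set of $L_\xi$,
and
\[
\|\sigma(\lambda-L_\xi)^{-1}\sigma\|_{L^2\to L^2}\le C,
\]
with $C$ independent of $\xi$ and $\lambda$.
\end{proposition}

\begin{proof}
Since $\bA_+$ is hyperbolic, the resolvent equation has a particular
solution $Y\in H^1$. By (D), exactly one decaying homogeneous solution
corrects its boundary value. So the resolvent exists. Now let
$(\lambda-L_\xi)W=\sigma f$ with $\Gamma W=0$.

\emph{High frequencies.} Apply \eqref{E0} and \eqref{conj} to $\varphi W$,
with $M$ so large that the $u$ component of $C\|\sigma\varphi W\|^2$ is
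absorbed. By Young's inequality,
\[
\|\nabla v\|^2+\|\sigma W\|^2\lesssim\|\sigma v\|^2+\|f\|^2 .
\]
Testing the second block row with $\sigma^2v$ and integrating by parts gives
$|\lambda|\|\sigma v\|^2\lesssim\|\nabla v\|^2+\|\sigma W\|^2+\|f\|^2$. Thus
$(|\lambda|+|\xi|^2)\|\sigma v\|^2\lesssim\|\sigma v\|^2+\|f\|^2$, and the
bound follows for large $|(\xi,\lambda)|$.

\emph{Bounded frequencies.} By compactness it suffices to work near one
point $(\xi_0,\lambda_0)$ with $\re\lambda_0\ge0$, possibly the origin. The
equation reads $Y'=\bA Y+\sigma G$ with $\|G\|\lesssim\|f\|$. Choose
$\eta\in(0,\theta)$ such that no eigenvalue of $\bA_+(\xi_0,\lambda_0)$ has
real part $\pm\eta$. At nearby frequencies,
\[
|(i\omega_1\pm\eta-\bA_+)^{-1}|\le C(1+|\omega_1|)^{-1},\qquad\omega_1\in\RR .
\]
So on the whole line, with either weight $e^{\pm\eta x_1}$, the operator
$\partial_{x_1}-\bA_+$ has a uniformly bounded inverse $L^2\to H^1$ and
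$H^{-1}\to L^2$. Let $\bA^\sharp$ equal $\bA$ for $x_1>\ell$ and $\bA_+$ for
$x_1<\ell$. For a large fixed $\ell$, a Neumann series gives the same bounds
for $\partial_{x_1}-\bA^\sharp$.

Using the weight $e^{\eta x_1}$, and then solving the ODE from $\ell$ down
to $0$, we obtain a particular solution $Y_p$ with
$\|e^{\eta x_1}Y_p\|_1\lesssim\|f\|$. The difference $Y-Y_p$ is a decaying
homogeneous solution, so (D) gives
$|Y(0)-Y_p(0)|\lesssim|\Gamma Y_p(0)|\lesssim\|f\|$. By Gronwall's
inequality, $|Y|\lesssim\|f\|$ on $[0,\ell]$. Finally,
\[
(\partial_{x_1}-\bA^\sharp)(1_{x_1>\ell}Y)
=1_{x_1>\ell}\,\sigma G+Y(\ell)\delta_\ell ,
\]
and the weight $e^{-\eta x_1}$ gives
$\|\sigma Y\|\le\|e^{-\eta x_1}Y\|\lesssim\|f\|$.
\end{proof}

\section{Linearized estimates}

\subsection{Boundedness and dissipation}
Set $\cD(W)=\|\sigma W\|+\|W\|_\flat$.

\begin{proposition}\label{bounded}
For $f\in L^2$,
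\[
\sup_{t\ge0}\|S(t)f\|^2+\int_0^\infty\cD(S(t)f)^2\,dt\lesssim\|f\|^2 .
\]
\end{proposition}

\begin{proof}
Let $W=S(t)f$ and $V=e^{t(L-k_0\sigma^2)}f$. For large $k_0$, \eqref{E0}
gives $\int_0^\infty\|\sigma V\|^2dt\lesssim\|f\|^2$. The difference $W-V$
vanishes initially and solves $(\partial_t-L)(W-V)=k_0\sigma^2V$. So the
Laplace--Fourier transform of $\sigma(W-V)$ is
$k_0\sigma(\lambda-L_\xi)^{-1}\sigma$ applied to that of $\sigma V$. By
Proposition \ref{LAP} this multiplier is analytic and bounded on
$\re\lambda>0$. The Paley--Wiener theorem yields
$\int_0^\infty\|\sigma W\|^2dt\lesssim\|f\|^2$. Now integrate \eqref{E1},
and then \eqref{E2}, with $\delta=0$ and $F=0$.
\end{proof}

We introduce the bounded operators
\[
R=(1-L)^{-1},\quad T=1-R=-LR,\quad Q=\min(1,|\xi|),\quad\Pi=1_{|\xi|\le1}.
\]
They commute with each other and with $S(t)$.

\begin{lemma}\label{gain}
For every integer $k\ge0$,
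\[
\|T^kS(t)f\|+\|Q^kS(t)f\|\lesssim(1+t)^{-k/2}\|f\|.
\]
\end{lemma}

\begin{proof}
Let $J$ be the Fourier cutoff to $|\omega|\le1$ on $\RR^d$. For $W\in L^2$,
the function $V=\chi J(\chi W)$ lies in $H^2\cap H^1_0$, and
$W-V=(1-\chi^2)W+\chi(1-J)(\chi W)$. The definition of $\cD$ gives
\[
\|W-V\|+\|\sigma V\|+\|\nabla V\|_1\lesssim\cD(W).
\]
Since $Z=O(\sigma^2)$, it follows that $\|LV\|\lesssim\cD(W)$. Writing
$TW=T(W-V)-RLV$ and $QW=Q(W-V)+QV$, we get $\|TW\|+\|QW\|\lesssim\cD(W)$.

Since $TS(t)f=S(t-\tau)TS(\tau)f$, Proposition \ref{bounded} gives
\[
t\|TS(t)f\|^2\lesssim\int_0^t\|TS(\tau)f\|^2d\tau\lesssim\|f\|^2 .
\]
Now use $T^kS(t)=(TS(t/k))^k$. The proof for $Q$ is the same.
\end{proof}

\subsection{Estimates on homogeneous solution operators}
The next lemma is a one-dimensional Sobolev inequality in which $L$ takes
the place of $\partial_{x_1}$. Set
\[
\cG(W)=\|\sigma W\|+\|\nabla W\|+\|\nabla^2v\| .
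\]

\begin{lemma}\label{sob}
Let $W=\Pi W$ lie in the domain of $L$, and let
$m=\|LW\|+\|\nabla_{\tx}W\|$. Then
\[
\sup_{x_1}\|W(x_1,\cdot)\|_{L^2_{\tx}}+\cG(W)
\lesssim q:=\big(m\|W\|+m^2\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Apply Proposition \ref{bounded} to $W$ and to $LW$. This gives
\[
\|\sigma W\|^2=-2\re\int_0^\infty\ip{\sigma S(t)LW,\sigma S(t)W}\,dt
\lesssim q^2 .
\]
Then \eqref{E0} gives $\|\nabla v\|\lesssim q$. Tangential derivatives cost
nothing, because $|\xi|\le1$. Solving the first row of $LW$ for $u_{x_1}$ and
the second for $v_{x_1x_1}$, we conclude that $\cG(W)\lesssim q$.

Consider now the flux
\[
\Phi=A^1_+W-\sum_kB^{1k}W_{x_k}-\sum_{j\ge2}B^{j1}W_{x_j}.
\]
By \eqref{lin}, $\Phi_{x_1}=G_1+G_2$, where $\|G_1\|\lesssim m$ and
$|G_2|\lesssim\sigma^2(|W|+|\nabla W|)$. In particular $G_2$ is $O(q)$ in
$L^1_{x_1}L^2_{\tx}$. Integrating $\partial_{x_1}\|\Phi\|^2_{L^2_{\tx}}$, we
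find that $\phi:=\sup_{x_1}\|\Phi\|_{L^2_{\tx}}$ satisfies
\[
\phi^2\lesssim(\|W\|+q)m+q\phi .
\]
Hence $\phi\lesssim q$. By (H2), $|W|\lesssim|\Phi|+|\nabla v|$, so $W$ is
$O(q)$ in $L^2$ on every slab $y<x_1<y+1$. As $\|W_{x_1}\|\lesssim q$, the
bound on the supremum follows.
\end{proof}

We define the low- and high-frequency parts of $S(t)$ by means of
\[
P_1=\Pi(1-T^{d+1})^2,\qquad
P_2=1-P_1=(1-\Pi)Q^{d+1}+\Pi(2-T^{d+1})T^{d+1}.
\]

\begin{proposition}\label{decay}
The operator $P_1$ is bounded from $L^2$ to $H^1$, and
\begin{gather*}
(1+t)^{\frac d4}\|P_1S(t)f\|+(1+t)^{\frac{d+1}4}\cG(P_1S(t)f)
+(1+t)^{\frac d2}\|P_1S(t)f\|_{L^\infty}\lesssim\|f\|_{L^1},\\
\|P_2S(t)f\|\lesssim(1+t)^{-\frac{d+1}2}\|f\| .
\end{gather*}
\end{proposition}

\begin{proof}
The bound for $P_2$ is Lemma \ref{gain}. Put $S_0(t)=\Pi RS(t)$. For
$W=S_0(t)f$, Lemma \ref{gain} gives $m\lesssim(1+t)^{-1/2}\|f\|$. So by
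Lemma \ref{sob},
\begin{equation}\label{quarter}
\|S_0(t)f\|_{L^\infty_{x_1}L^2_{\tx}}+\cG(S_0(t)f)\lesssim(1+t)^{-1/4}\|f\|.
\end{equation}
Let $w_t(\xi)=(1+(1+t)|\xi|^2)^d$. By Lemma \ref{gain}, $w_t\Pi S(t/2)$ is
uniformly bounded on $L^2$, so \eqref{quarter} holds also for $w_tS_0(t)$.
The Cauchy--Schwarz inequality in $\xi$ now gives
\begin{equation}\label{2inf}
\|S_0(t)f\|_{L^\infty}\lesssim\|w_t^{-1}\|_{L^2_\xi}(1+t)^{-1/4}\|f\|
\lesssim(1+t)^{-d/4}\|f\| .
\end{equation}

The adjoint of $L$ has the same structure as $L$ (Section \ref{sec-con}), and
it inherits Proposition \ref{LAP} by taking adjoints. So \eqref{2inf} holds
for it too, and by duality
$\|S_0(t)f\|\lesssim(1+t)^{-d/4}\|f\|_{L^1}$. All the claims now follow from
\begin{equation}\label{factor}
P_1S(t)=S_0(t/2)\,(1+T+\dots+T^d)^2\,S_0(t/2).\qedhere
\end{equation}
\end{proof}

\subsection{Duhamel formula and boundary estimates}
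We work on an interval $[0,t_*]$, with constants independent of $t_*$. For a
function $\psi\ge0$ on this interval put
\[
[\psi]_\alpha=\sup_{t\le t_*}\,(1+t)^\alpha\|\psi\|_{L^2((t-1)_+,\,t)} .
\]
Since $\beta>1$, summation over unit intervals gives, for $\alpha>0$,
\begin{equation}\label{conv}
\begin{aligned}
\int_0^t(1+t-\tau)^{-\alpha}\psi\,d\tau
&\lesssim(1+t)^{-\min(\alpha,\beta)}[\psi]_\beta,\\
\int_0^te^{-c(t-\tau)}\psi^2\,d\tau&\lesssim(1+t)^{-2\alpha}[\psi]_\alpha^2 .
\end{aligned}
\end{equation}
We measure solutions and sources by
\begin{align*}
\zeta(X)&=\sup_{t\le t_*}\Big((1+t)^{\frac d4}\|X\|_1
+(1+t)^{\frac d2}\|X\|_{L^\infty}\Big)+[\cG(X)]_{\frac{d+1}4},\\
\nu(f)&=\|f\|_{L^1}+\|f^I\|_{\mu+1}+\|f^{II}\|_\mu .
\end{align*}
We also need the first-order case of Proposition \ref{damping} below, whose
proof uses only Section \ref{sec-basic}. It states that if $W_t-LW=f$ and
$\Gamma W=0$, then
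\begin{multline}\label{H1}
\|W(t)\|_1^2+\int_0^te^{-c(t-\tau)}\|v\|_2^2\,d\tau\\
\lesssim e^{-ct}\|W(0)\|_1^2
+\int_0^te^{-c(t-\tau)}\big(\|W\|^2+\|f^I\|_1^2+\|f^{II}\|^2\big)d\tau .
\end{multline}

\begin{proposition}\label{inhom}
Let $X_t-LX=f$ and $\Gamma X=h$ for $t\ge0$, with $h$ as in
\eqref{h1}--\eqref{h2}. Then
\[
\zeta(X)\lesssim\|X(0)\|_{L^1\cap H^{\mu+1}}+E_0+[\nu(f)]_\beta .
\]
\end{proposition}

\begin{proof}
Normalize the right side to be $1$, and suppose first that $h=0$. Then
$X=S(t)X(0)+\int_0^tS(t-\tau)f\,d\tau$. Since $\beta\ge d/2$, Proposition
\ref{decay} and \eqref{conv} give $\zeta(P_1X)\lesssim1$.

For $W=(1-\Delta_{\tx})^{\mu/2}P_2X$ they give
$\|W(t)\|\lesssim(1+t)^{-\beta}$. This function solves the same problem with
source $P_2(1-\Delta_{\tx})^{\mu/2}f$, and $1-P_2$ maps $L^2$ to $H^1$. So
\eqref{H1} yields
\[
\|W(t)\|_1\lesssim(1+t)^{-\beta},\qquad[\cG(W)]_\beta\lesssim1 .
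\]
Moreover $\|P_2X\|_{L^\infty}\lesssim\|W\|_1$. This follows by even
reflection, because $(1+|\omega|^2)^{-1}(1+|\xi|^2)^{-\mu}$ is integrable over
$\omega=(\omega_1,\xi)\in\RR^d$. Hence $\zeta(P_2X)\lesssim1$.

For general $h$, we subtract the lifting
\begin{equation}\label{lift}
g=\sigma^2h\ \text{ (inflow)},\qquad g=\sigma^2(0,h)\ \text{ (outflow)}.
\end{equation}
We have $\|h\|\lesssim(1+t)^{-\beta}$. Indeed, \eqref{h1} controls the
frequencies $|\xi|\ge1$. On $|\xi|\le1$ we bound $|\hat h|$ by $\|h\|_{L^1}$ if
$d\le4$, and by $|\xi|^{-1}\|\nabla h\|_{L^1}$ if $d\ge5$. Thus
$\zeta(g)\lesssim1$. For $d\le4$ we also have
$\nu(g_t-Lg)\lesssim(1+t)^{-\beta}$, and the first part applies to $X-g$.

For $d\ge5$, only the $L^1$ bound on the undifferentiated term
$O(\sigma^2)h$ of $Lg$ is missing, and it is needed only for $P_1X$.
Integrating $h_t$ from infinity gives
$\|h(\tau)\|_{L^1}\lesssim(1+\tau)^{1-d/2}$, which is integrable. This handles
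$g(0)$ and the part $\tau\le t/2$ of the Duhamel integral. For $\tau\ge t/2$,
write $h$ as a Fourier multiplier of size $|\xi|^{-1}$ applied to $\nabla h$,
and put this multiplier in the last factor of \eqref{factor}. This replaces
$w_t^{-1}$ by $|\xi|^{-1}w_t^{-1}$ in \eqref{2inf}, which costs half a power
of time. The proof is completed by the bound
\[
\int_{t/2}^t(1+t-\tau)^{\frac12-\alpha}(1+\tau)^{-\frac d2}\,d\tau
\lesssim(1+t)^{-\alpha},\qquad0<\alpha\le d/2.\qedhere
\]
\end{proof}

\subsection{Proof of linearized stability}
\begin{proof}[Proof of Theorem \ref{thm-lin}]
Take $f=0$ in Proposition \ref{inhom} and interpolate between $L^2$ and
$L^\infty$. The $L^2$ bound uses only Proposition \ref{decay} and Duhamel's
formula, so it requires only $X(0)\in L^1\cap L^2$.
\end{proof}

\section{Nonlinear stability}

\subsection{Auxiliary energy estimates}\label{sec-damp}
We use the Sobolev product rule
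\begin{equation}\label{prod}
H^{l_1}\cdot H^{l_2}\subset H^l\quad\text{if }l\le\min(l_1,l_2)
\text{ and }l_1+l_2>\max(0,l+d/2).
\end{equation}
Under \eqref{sk}, it shows that $\tn\cdot_s$ and $\tn\cdot_{s-1}$ are algebra
norms, and that $\|[D,a]\nabla u\|\lesssim\tn a_s\tn u_s$ for $\ord D\le s$.
Also $\tn a_s$ controls the $W^{1,\infty}_{t,x}$ norm of $a$. For $W=(u,v)$
set
\[
N=\tn W_s+\tn{\nabla v}_s,\qquad
\|F\|_*=\tn{F^I}_s+\tn{F^{II}}_{s-1}+\|\partial_t^{[s/\kappa]}F^{II}\|_{-1}.
\]

\begin{proposition}\label{damping}
Let $\cP_aW=F$ and $\Gamma W=0$. Suppose that either
\begin{enumerate}
\item[(i)] $s$ and $\kappa$ are as in \eqref{sk}, and $\tn a_s\lesssim\delta$
with $\delta$ small; or
\item[(ii)] $s=1$, $\kappa=2$ and $a=0$, for either inflow or outflow.
\end{enumerate}
Then
\[
\tn{W(t)}_s^2+\int_0^te^{-c(t-\tau)}N^2d\tau\lesssim e^{-ct}\tn{W(0)}_s^2
+\int_0^te^{-c(t-\tau)}\big(\|W\|^2+\|F\|_*^2\big)d\tau .
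\]
\end{proposition}

\begin{proof}
Replace $W$ and $F$ by $\varphi W$ and $\varphi F$, so that the operator
becomes \eqref{conj}. The constants $c$ and $C$ below do not depend on $M$,
which is chosen at the end. We write $\cR$ for any quantity such that, for
every $\eta>0$,
\[
|\cR|\le(\eta+C_{\eta,M}\delta)N^2+C_{\eta,M}\big(\|W\|^2+\|F\|_*^2\big).
\]
Then $C_M\cR$ and $N|\cR|^{1/2}$ are again of this type. Throughout,
$\ord D\le s$ and $\Sigma^2:=\sum_D\|\sigma Du\|^2$.

\smallskip
\emph{Lower-order terms.} We claim that
\begin{equation}\label{minor}
\tn v_s^2+\tn u_{s-1}^2+\|DW\|_{-1}^2+\|Dv\|^2_{L^2(x_1=0)}\le\cR .
\end{equation}
For $0<\kappa i\le s$, the equation gives
\[
\|\partial_t^iW\|_{-1}\le C_M\big(\|\partial_t^{i-1}W\|
+\|\nabla\partial_t^{i-1}v\|+\delta N+\|F\|_*\big).
\]
The first three terms of \eqref{minor} are then bounded by induction on the
number of time derivatives, using the interpolation inequality
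$\|f\|_{l-1}\le\eta\|f\|_l+C_\eta\|f\|_{-1}$. The last term is at most
$2\|Dv\|\|\nabla Dv\|$.

Multiply the equation by $(A^0_a)^{-1}$, apply $D$, and multiply by $A^0_a$.
The result is
\begin{equation}\label{diff}
\begin{gathered}
\cP_aDW+M\sigma^2(HDu,0)=F_D,\\
\|F_D^I\|^2\le C\Sigma^2+\cR,\qquad\|F_D^{II}\|_{-1}^2\le\cR,
\end{gathered}
\end{equation}
and $\|F_D^{II}\|^2\le\cR$ if $\ord D<s$. Indeed, the terms involving $a$ are
$O_M(\delta N)$. In the other terms of $F_D^I$, derivatives of $u$ of order
$s$ have coefficients $O(\sigma^2)$ that do not depend on $M$. Everything else
is covered by \eqref{minor} and $\|F\|_*$.

We derive three inequalities from \eqref{diff}, for functionals satisfying
$0\le\cE_i\lesssim\tn W_s^2$.

\smallskip
\emph{Interior estimate.} The function $V=\chi DW$ vanishes on the boundary.
Since $\chi'=O(\sigma^2)$, it solves an equation of the form \eqref{diff} with
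the same bounds on the source. Apply to $V$ the inequality \eqref{E1} plus a
small multiple of \eqref{E2}. The term containing $M$ has the good sign in
\eqref{E1} and contributes $\cR$ in \eqref{E2}. Since
$\|Du\|\lesssim\|V\|_\flat+\|DW\|_{-1}+\Sigma$, summation over $D$ gives
\begin{equation}\label{D1}
\dt\cE_1+c\tn u_s^2\le C\Sigma N+\cR .
\end{equation}

\smallskip
\emph{Parabolic estimate.} If $D$ contains no $\partial_{x_1}$, then $Dv$
vanishes on the boundary. Testing the second row of \eqref{diff} with $Dv$
gives
\begin{equation}\label{tang}
\dt\ip{A^0_{22}Dv,Dv}+c\|\nabla Dv\|^2\le C\tn u_s^2+\cR .
\end{equation}
The remaining terms of $\tn{\nabla v}_s$ have the form $\partial_{x_1}^2D'v$
with $\ord D'<s$. For these, the second row gives
\begin{equation}\label{normal}
\|A^0_{22}D'v_t-b^{11}\partial_{x_1}^2D'v\|^2
\le C\|\nabla\nabla_{\tx}D'v\|^2+C\tn u_s^2+\cR .
\end{equation}
Both $D'v_t$ and $\nabla\nabla_{\tx}D'v$ carry fewer $x_1$-derivatives than
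$\partial_{x_1}^2D'v$, so we can induct on the number of $x_1$-derivatives.

There is one case in which $D'v_t$ is not a term of $N$, namely $\kappa=2$ and
$D'=\partial_t^{(s-1)/2}$. Then $z=D'v$ vanishes on the boundary. Testing its
equation with $-z_{x_1x_1}$ bounds
\[
\dt\ip{A^0_{22}z_{x_1},z_{x_1}}+c\|z_{x_1x_1}\|^2
\]
by a multiple of the right side of \eqref{normal}. Combining these
inequalities, we get
\begin{equation}\label{D2}
\dt\cE_2+cN^2\le C\tn u_s^2+\cR,
\end{equation}
where $\cE_2$ dominates $\|Dv\|^2$ for every $D$ that occurs in \eqref{tang}.

\smallskip
\emph{Estimate in the layer.} Testing the first row of \eqref{diff} with $Du$
gives
\[
\dt\ip{(A^0_{11}+a^0)Du,Du}+cM\|\sigma Du\|^2
\le CN^2+\cR\pm\int_{x_1=0}HDu\cdot\overline{Du}.
\]
For outflow the boundary term has the minus sign and can be dropped. For
inflow, $u$ and all its $(t,\tx)$-derivatives vanish on the boundary. Solve the
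first row for $u_{x_1}$, apply $D'$ with $\ord D'<s$, and induct on the number
of $x_1$-derivatives. Because $\kappa=1$ or $s=1$, this bounds the traces of
the $Du$ by those of the $Dv$ and $D'F^I$. Terms involving $a$ contribute a
factor $C_M\delta$, by \eqref{prod} on $\RR^{d-1}$, and are absorbed. So the
boundary term is $\cR$ by \eqref{minor}.

To include the normal derivatives of $v$ in the energy, let $\mathsf e$ be an
extension operator to $\RR^d$ that is bounded on $L^2$, $H^1$ and $H^2$. For
$\ord D'<s$, \eqref{normal} gives
\[
\dt\|\mathsf eD'v\|_{H^1(\RR^d)}^2\le C\|D'v\|_2\|D'v_t\|\le CN^2+\cR .
\]
Summing over $D$ and $D'$, we obtain
\begin{equation}\label{D3}
\dt\cE_3+cM\Sigma^2\le CN^2+\cR,\qquad\cE_2+\cE_3\gtrsim\tn W_s^2 .
\end{equation}

\smallskip
\emph{Final estimate.} By \eqref{D1}, \eqref{D2} and Young's inequality,
\[
\dt(\cE_2+C_1\cE_1)+cN^2\le C\Sigma^2+\cR
\]
for a suitable $C_1$. Add $C_2/M$ times \eqref{D3}, with $C_2$ chosen to cancel
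$C\Sigma^2$. The price is $(CC_2/M)N^2$, which is absorbed by taking $M$ large.
Then take $\eta$, and finally $\delta$, small. We arrive at
$\dt\cE+cN^2\lesssim\|W\|^2+\|F\|_*^2$ with $\cE\sim\tn W_s^2\le N^2$.
Gronwall's inequality concludes the proof.
\end{proof}

\subsection{Proof of nonlinear stability}
We take the short-time theory as known, in the following form. Small compatible
data launch a unique solution with $\partial_t^iX\in C(H^{s-\kappa i})$ for
$\kappa i\le s$ and $\tn{\nabla X^{II}}_s\in L^2_{\rm loc}$. This solution
continues as long as $\tn X_s$ stays small. It is constructed by the usual
iteration between a symmetric hyperbolic problem \cite{RM} and a parabolic
Dirichlet problem \cite{LM}; compare \cite{KK}.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Suppose that $\tn X_s\le\delta$ on $[0,t_*]$, and write $\zeta=\zeta(X)$.
Taylor expansion of \eqref{sym}, solved for $\tilde W_t$, gives $X_t-LX=\cN$
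with
\begin{align*}
\cN^I&=O(X)\nabla X+\sigma^2O(X^2),\\
\cN^{II}&=O(X)\nabla X+\sigma^2O(X^2)+O(X)\nabla^2X^{II}+O(1)(\nabla X)^2 .
\end{align*}
Here $O(X^k)$ is a function of $(x_1,X)$ vanishing to order $k$ at $X=0$. The
Cauchy--Schwarz and Moser inequalities give
\begin{equation}\label{nu}
\nu(\cN)\lesssim\|X\|_1\,\cG(X)+\|X\|_{L^\infty}\|X\|_{\mu+2},
\end{equation}
and $\mu+2\le s$ by \eqref{sk}.

To bound $\tn X_s$, we keep the quasilinear hyperbolic terms in the operator.
With $a^j=\tilde A^j_{11}(\tilde W)-\tilde A^j_{11}(\bar W)$ for $0\le j\le d$,
the equation becomes $\cP_aX=\cQ$, where
\[
\cQ^I=O(X)\nabla X^{II}+\sigma^2O(X^2),\qquad\cQ^{II}=A^0_{22}\cN^{II}.
\]
No derivative of $X^I$ appears in $\cQ^I$. So (H0) and \eqref{prod} give
\[
\|\cQ\|_*\le o(1)\big(\tn X_s+\tn{\nabla X^{II}}_s\big)
\qquad\text{as }\delta\to0 .
\]
Let $g$ be the lifting \eqref{lift}. On each unit time interval, $\cB_h$
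controls $h$ in $L^2(H^{s+1})\cap H^{[s/\kappa]+1}(L^2)$. By the theorems on
intermediate derivatives and traces \cite[Chapter 1]{LM}, it controls the
derivatives of $h$ of order at most $s+1$ in $L^2_tL^2_{\tx}$, and those of
order at most $s$ in $L^\infty_tL^2_{\tx}$. Therefore
\[
\sup_t\,(1+t)^{\frac{d-1}4}\tn g_s
+\big[\tn{\nabla g}_s+\|\cP_ag\|_*\big]_{\frac{d-1}4}\lesssim E_0 .
\]
Apply Proposition \ref{damping}(i) to $W=X-g$, with $F=\cQ-\cP_ag$. For small
$\delta$ the $o(1)N^2$ term is absorbed on the left, and \eqref{conv} gives
\begin{equation}\label{top}
\tn{X(t)}_s\lesssim(1+t)^{-\frac{d-1}4}(\cI+\zeta).
\end{equation}

By \eqref{top} and the definition of $\zeta$, the two terms in \eqref{nu}
decay, in the sense of $[\,\cdot\,]_\alpha$, at the rates
$\frac d4+\frac{d+1}4$ and $\frac d2+\frac{d-1}4$. Both are at least
$\frac d2+\frac14\ge\beta$. Proposition \ref{inhom} thus yields
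\[
\zeta\lesssim\cI+\zeta(\cI+\zeta).
\]
Since $\zeta$ is continuous in $t_*$ and is $O(\cI)$ at $t_*=0$, we conclude
that $\zeta\lesssim\cI$ when $\cI$ is small. Then \eqref{top} gives
$\tn X_s\le\delta/2$, so the solution is global and these bounds hold for all
time. Finally, $X$ and $\tilde U-\bar U$ have comparable $L^p$ and $H^s$ norms.
Hence \eqref{top} gives \eqref{Hs}, and \eqref{Lp} follows from
$\zeta\lesssim\cI$ by interpolation.
\end{proof}

\appendix
\section{Two examples concerning the data}

These examples justify items (a) and (b) of Remark \ref{compare} and play no
role in the proofs above. Both concern linear systems and the layer $\bar U=0$,
so the size of the data is immaterial.

\begin{example}[The $L^1$ norm of $h$]\label{ex1}
Let $2\le d\le4$, so that $\beta\le2$. Consider $v_t+v_{x_1}=\Delta v$ with zero
initial data and $v|_{x_1=0}=h$. The structural hypotheses of \cite{NZ} and (D)
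are immediate. Take
\[
h=\rho(t)\,\ell^{1-d}\psi(\tx/\ell),\qquad\psi\in C_c^\infty,\quad\int\psi=1 .
\]
Here $\rho\ge0$ is smooth, supported in $[1,2t_1]$, and equal to $t^{1-\beta}$
on $[2,t_1]$, with $|\rho'|\le Ct^{-\beta}$ uniformly in $t_1$. Then
$\|h_t\|_{L^1}\le C(1+t)^{-\beta}$. Every other norm of $h$ in the hypotheses
of \cite[Theorems 1.6 and 1.7]{NZ} tends to zero as $\ell\to\infty$. So for
$\ell=\ell(t_1)$ large, those hypotheses hold with $E_0$ independent of $t_1$.

On the other hand,
\[
v(x,t)=\int_0^t\!\!\int_{\RR^{d-1}}\frac{x_1}{\tau(4\pi\tau)^{d/2}}\,
e^{-\frac{(x_1-\tau)^2+|\tx-\tilde y|^2}{4\tau}}\,
h(\tilde y,t-\tau)\,d\tilde y\,d\tau .
\]
Hence $(4\pi t)^{d/2}v(te_1,t)\to\int\rho$ as $t\to\infty$. This limit is
unbounded as $t_1\to\infty$, so no bound
$\|v(t)\|_{L^\infty}\le CE_0(1+t)^{-d/2}$ can hold.
\end{example}

\begin{example}[Loss of $H^s$ regularity at an inflow boundary]\label{ex2}
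Let $d=2$, $u\in\RR$ and $v\in\RR^2$. Consider
\[
u_t+2u_{x_1}+\operatorname{div}v=0,\qquad
v_t+2v_{x_1}+\nabla u=\Delta v,\qquad(u,v)|_{x_1=0}=0 .
\]
The characteristic speeds are $2\omega_1$ and $2\omega_1\pm|\omega|$. All the
structural hypotheses of \cite{NZ} hold, and (D) holds by \cite{GMWZ3} since the
layer is constant. Suppose that, for some $s\ge2$, every solution with
$C_c^\infty(\RR^d_+)$ data satisfied
\begin{equation}\label{false}
\|W(t)\|_s\le C\|W(0)\|_{L^1\cap H^s},\qquad0\le t\le1 .
\end{equation}
Choose nonzero $\phi\in C_c^\infty(0,\infty)$ and $\psi\in C_c^\infty(\RR)$
with $\phi\ge0$. The data
\[
u=0,\qquad v=k^{1/2-s}\phi(kx_1)\psi(x_2)e_1
\]
are bounded in $L^1\cap H^s$ as $k\to\infty$. Rescale the solutions by
\[
W^k(y,x_2,\tau)=k^{s-1/2}W(y/k,x_2,\tau/k^2).
\]

The energy identity bounds $W^k$ in $L^\infty_\tau L^2$, and bounds
$(v^k_y,k^{-1}v^k_{x_2})$ in $L^2_\tau L^2$. The first equation then gives
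$\|u^k(1)\|=O(1/k)$. The second shows that $v^k(1)$ converges weakly in $L^2$
to $\Theta(y,1)\psi(x_2)e_1$, where $\Theta$ solves the Dirichlet heat equation
on $y>0$ with initial value $\phi$.

By \eqref{false}, $W^k(1)$ is bounded in $H^s_y(L^2_{x_2})$, so the traces of
$W^k_y(1)$ at $y=0$ converge weakly as well. But on the boundary the first
equation reads $2u^k_y+\partial_yv^k_1=0$. Hence $\Theta_y(0,1)=0$, which
contradicts Hopf's lemma. So \eqref{false} is false.
\end{example}

\begin{thebibliography}{GMWZ3}

\bibitem[Da]{Da} R. Datko, \emph{Extending a theorem of A. M. Liapunov to
Hilbert space}, J. Math. Anal. Appl. 32 (1970), 610--616.

\bibitem[GMWZ1]{GMWZ1} O. Gu\`es, G. M\'etivier, M. Williams, and K. Zumbrun,
\emph{Uniform stability estimates for constant-coefficient symmetric hyperbolic
boundary value problems}, Comm. Partial Differential Equations 32 (2007),
579--590; arXiv:math/0508376.

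\bibitem[GMWZ2]{GMWZ2} O. Gu\`es, G. M\'etivier, M. Williams, and K. Zumbrun,
\emph{Viscous boundary value problems for symmetric systems with variable
multiplicities}, J. Differential Equations 244 (2008), 309--387.

\bibitem[GMWZ3]{GMWZ3} O. Gu\`es, G. M\'etivier, M. Williams, and K. Zumbrun,
\emph{Existence and stability of noncharacteristic boundary layers for the
compressible Navier--Stokes and viscous MHD equations}, Arch. Ration. Mech.
Anal. 197 (2010), 1--87; arXiv:0805.3333.

\bibitem[KK]{KK} Y. Kagei and S. Kawashima, \emph{Local solvability of an
initial boundary value problem for a quasilinear hyperbolic-parabolic system},
J. Hyperbolic Differ. Equ. 3 (2006), 195--232.

\bibitem[K]{K} T. Kato, \emph{Wave operators and similarity for some
non-selfadjoint operators}, Math. Ann. 162 (1966), 258--279.

\bibitem[LM]{LM} J.-L. Lions and E. Magenes, \emph{Non-homogeneous boundary
value problems and applications}, Vols. I and II, Springer, 1972.

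\bibitem[MaZ]{MaZ} C. Mascia and K. Zumbrun, \emph{Stability of large-amplitude
viscous shock profiles of hyperbolic-parabolic systems}, Arch. Ration. Mech.
Anal. 172 (2004), 93--131.

\bibitem[Na]{Na} J. Nash, \emph{Continuity of solutions of parabolic and
elliptic equations}, Amer. J. Math. 80 (1958), 931--954.

\bibitem[N]{N} T. Nguyen, \emph{On asymptotic stability of noncharacteristic
viscous boundary layers}, SIAM J. Math. Anal. 42 (2010), 1156--1178;
arXiv:0812.5068.

\bibitem[NZ]{NZ} T. Nguyen and K. Zumbrun, \emph{Long-time stability of
multi-dimensional noncharacteristic viscous boundary layers}, Comm. Math. Phys.
299 (2010), 1--44; arXiv:0807.4946. Our numbering and comments refer to the
arXiv text.

\bibitem[RM]{RM} J. Rauch and F. Massey, \emph{Differentiability of solutions
to hyperbolic initial-boundary value problems}, Trans. Amer. Math. Soc. 189
(1974), 303--318.

\bibitem[SK]{SK} Y. Shizuta and S. Kawashima, \emph{Systems of equations of
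hyperbolic-parabolic type with applications to the discrete Boltzmann
equation}, Hokkaido Math. J. 14 (1985), 249--275.

\bibitem[Z]{Z} K. Zumbrun, \emph{Stability of large-amplitude shock waves of
compressible Navier--Stokes equations}, Handbook of Mathematical Fluid
Dynamics, Vol. III, North-Holland, 2004, 311--533.

\end{thebibliography}

\end{document}
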